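\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Collaborative Search with a Dishonest Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In collaborative search, each of $n$ players wants to find a good object. In every round a player may try one object and post on a public billboard. Only an $\alpha$ fraction of the players are honest; the others may lie and collude. For $n$ objects, Awerbuch, Patt-Shamir, Peleg and Tuttle (2005) showed that an honest player can succeed in $O(\frac1\alpha\cdot\frac{\log n}{\log\log n})$ expected rounds, and that $\Omega(1/\alpha)$ rounds are necessary.

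We close this gap. Whenever a constant fraction of the players may be dishonest, the optimal expected number of rounds is
\[ \Theta(1/\alpha+\log^* n). \]
Our protocol needs no honest majority, no shared randomness and no knowledge of $\alpha$, and a player may leave as soon as it succeeds. Its main step either shrinks a list of candidate objects exponentially, or finds a group of players with a higher share of honest members.
\end{abstract}

\section{Introduction}

Reputation systems let users share the cost of a search. Suppose $n$ buyers face $n$ sellers, only one of whom is reliable. A buyer acting alone must try about half of the sellers. If the buyers trust each other, they can divide up the sellers and all finish in two rounds. What happens when most of the buyers may be shills?

Awerbuch, Patt-Shamir, Peleg and Tuttle~\cite{APPT04,APPT05} gave a simple model for this question. If an $\alpha$ fraction of the players are honest, then mixing random trials with the recommendations of random players takes $O(\frac1\alpha\log n)$ rounds. In~\cite{APPT05} they improved this to $O(\frac1\alpha\cdot\frac{\log n}{\log\log n})$, obtained $O(1)$ rounds when almost everyone is honest, and proved a lower bound of $\Omega(1/\alpha)$. To our knowledge these bounds have not been improved. Even with $90\%$ of the players honest, the answer was only known to lie between a constant and $\log n/\log\log n$.

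We determine the answer up to a constant factor. The dependence on $n$ is the iterated logarithm, and it is added to $1/\alpha$ rather than multiplied by it.

\subsection{Our Model}

There are $n$ players and $m$ objects. An adversary first declares a fraction $\beta>0$ of the objects \emph{good} and the rest \emph{bad}, and declares at least $\alpha n\ge1$ of the players \emph{honest}. Neither choice is revealed.

Play proceeds in synchronous rounds. In each round a player reads the billboard, may \emph{probe} one object and learn whether it is good, and may post a message. Posts carry their author's name, cannot be erased, and are visible to everyone from the next round on.

Honest players follow the protocol, using private coins. The adversary controls all other players. It is computationally unbounded, knows the good objects, and sees the honest players' coins and posts in a round before writing its own posts. It does not see future coins.

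The \emph{cost} of an honest player is the number of the round in which it first probes a good object. Rounds in which it makes no probe count too. The \emph{individual cost} of a protocol is the supremum of the expected cost, over all adversaries and honest players.

\subsection{Our Results}

\begin{theorem}[Upper Bound]\label{thm:ub}
There is a protocol, which does not depend on $\alpha$ or $\beta$, with individual cost
\[ O\Big(\frac1{\alpha\beta n}+\frac1\alpha+\log^* n\Big). \]
\end{theorem}

An honest player in this protocol announces the first good object it finds and then stops. Before that it also uses the billboard for coordination, posting at most $O(\log n)$ random bits per round.

\begin{theorem}[Lower Bound]\label{thm:lb}
Fix $\delta\in(0,1)$. Suppose $\alpha\le1-\delta$ and exactly one of $m\ge n$ objects is good. Every protocol has individual cost at least
\[ \max\Big\{\frac{m}{8\alpha n},\ (1-o(1))\log^* n\Big\}, \]
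even with shared randomness and unlimited communication.
\end{theorem}

In this setting the optimal individual cost is therefore $\Theta(\frac m{\alpha n}+\log^* n)$. For example, take $m=n$. For constant $\alpha$ the previous bound $O(\log n/\log\log n)$ drops to $O(\log^* n)$. For $\alpha=1/\log n$ it drops from $O(\log^2 n/\log\log n)$ to $O(\log n)$, which is needed even if the honest players know who is honest.

It matters that the set of honest players is fixed in advance. In Appendix~\ref{sec:adaptive} we show that an adversary who can corrupt players during the run can force $\Omega(\log n/\log\log n)$ rounds.

\subsection{Related Work}

Competitive analysis of recommendation systems goes back to Drineas, Kerenidis and Raghavan~\cite{DKR02}. Dishonest participants have also been studied in online learning~\cite{AK08} and in retrieving data from a trusted source~\cite{ABM24}, with different cost measures. From~\cite{APPT04,APPT05} we take three ideas: counting one vote per player, following the vote of a random player, and discarding candidates that get few votes.

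With an honest majority, the players could elect a coordinator in $O(\log^* n)$ rounds~\cite{RZ01,Fei99}. With a dishonest majority this is impossible in the full-information model~\cite{Sak89}. We do use Feige's idea~\cite{Fei99} of letting players choose random bins and keeping the light ones.

Our central claim is a ``good-or-learnable'' lemma in the sense of Bradac, Gupta, Singla and Zuzic~\cite{BGSZ20}, who use such dichotomies for the Byzantine secretary problem. There one learns a better estimate of a value; here one learns a better set of players.

Goyal and Saks~\cite{GS10} proved that computing OR with $O(n)$ noisy queries takes $\Omega(\log^* n)$ rounds. Our lower bound has the dishonest players simulate noise, and is a variant of their theorem with one-sided, vanishing noise. We prove it in full.

\section{Preliminaries and Techniques}\label{sec:prelim}

Logarithms are base two. Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$, and let $\log^* n$ be the least $i$ with $\mathrm{tow}(i)\ge n$. We use the Chernoff bound in the following form: if $X$ is a sum of independent indicators and $\E X\ge\mu$, then for $0<\xi<1$,
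\begin{equation}\label{eq:ch}
\Pr[X<(1-\xi)\mu]\le e^{-\xi^2\mu/2}.
\end{equation}

A player's \emph{vote} is its first post declaring an object good. Later such posts are ignored, so at most $n$ votes are ever cast. An honest player votes as soon as it probes a good object, and then stops. Until then it is \emph{active}; this word always refers to honest players.

The protocol runs in \emph{epochs}. An epoch has an integer parameter $k\ge\max\{k_0,\log^* n\}$, where $k_0$ is a sufficiently large absolute constant. We write
\[ h:=\frac n{2k}. \]
Every list, set and schedule below is a function of the billboard, with ties broken by a fixed rule, so the honest players agree on them. Malformed posts are ignored. Probability bounds for a procedure hold conditionally on any earlier history that satisfies their hypotheses.

\subsection{Two Useful Subroutines}

\paragraph{Forming Bins.}
To split a set $P$ of players into $b$ bins, each active player in $P$ posts a uniformly random number in $\{1,\dots,b\}$. Bin $i$ consists of the members of $P$ who posted $i$; a player belongs to at most one bin. This takes one round and no probes. The adversary can add members to a bin, but cannot remove honest ones.

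\paragraph{Matching Candidates to Bins.}
The adversary influences which bins are light, and might use this to steer a good candidate to a bin with few honest members. To prevent this, we restrict each candidate to a short list of bins, fixed before the bins are formed. The lists come from a standard disperser.

\begin{fact}\label{fact:graph}
For every integer $c\ge1$ and $\gamma\in(0,1]$, there is a bipartite graph $G_{c,\gamma}$ with $c$ left vertices, $2c$ right vertices and left degrees at most $6/\gamma^2$, in which any left set and right set, each of size at least $\gamma c$, are joined by an edge.
\end{fact}
\begin{proof}
Give each left vertex $\lceil5/\gamma^2\rceil$ independent uniform neighbors. A fixed pair of such sets has no edge with probability at most $(1-\gamma/2)^{5c/\gamma}\le e^{-2.5c}$. There are at most $2^{3c}<e^{2.5c}$ pairs.
\end{proof}

Given any $c$ of the right vertices, take a maximal matching between them and the left vertices. Equally many vertices remain unmatched on the two sides, and no edge joins them. Hence \emph{fewer than $\gamma c$ left vertices are unmatched}.

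\subsection{Our Techniques}

The players maintain a list of candidates that contains a good object. They give each candidate to a bin of testers, and keep it if it receives a quorum of votes. A bad candidate survives only by using up dishonest votes. Counting these votes is not enough, however. For constant $\alpha$, an adversary who spreads its votes over $T$ rounds keeps about a $1/T$ fraction of the candidates in each round. The list then survives until $T^T\approx n$, which gives $T\approx\log n/\log\log n$.

To do better we look at the testers who did \emph{not} vote. If many bad candidates reach a quorum, then their bins, with the voters removed, form a large pool with a higher share of honest players. The ratio of all players to honest players starts at $O(1/\alpha)$ and drops by an additive constant each time, so this happens $O(1/\alpha)$ times. If instead only an exponentially small fraction of the candidates reach a quorum, then the number of testers per candidate grows exponentially. This happens $O(\log^* n)$ times. Since every step is of one kind or the other, the two counts add (\S\ref{sec:sift}).

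This argument needs many testers per candidate at the start, and it needs good candidates to be rare. In \S\ref{sec:full} we remove both assumptions and finish the search.

\section{Shrinking the List of Candidates}\label{sec:sift}

In this section we assume $n>2^{110k}$, and set
\[ \e:=k^{-3},\qquad \theta:=n^{-1/4}. \]
A list is \emph{dense} if more than a $\theta$ fraction of its objects are good. We give a procedure \textsc{Sift} that makes at most $18k$ steps of at most two rounds each.

\begin{lemma}\label{lem:sift}
Suppose \textsc{Sift} starts with at least $h$ active players and a list of at most $n/2^{110k}$ objects that includes a good one. With probability at least $1-18/k$, either some step begins with a dense list, or the final list has size at most $n^{0.9}$ and includes a good object.
\end{lemma}

\subsection{The Algorithm}

The state consists of a list $C$, a \emph{pool} $P$ of players, and a real number $y>0$ that is meant to lower-bound the number of active players in $P$. Initially $P$ is the set of all players and $y=h$. Define
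\[ c:=|C|,\qquad \rho:=\frac{|P|}y,\qquad z:=\frac yc,\qquad \mu:=\frac z2,\qquad \gamma:=\max\{2^{-\sqrt z},\,n^{-1/5}\}. \]
While $c>n^{0.9}$ and fewer than $18k$ steps have been made, make the following step. Primes denote the new state.

\begin{enumerate}
\item Split $P$ into $2c$ bins, and let $\Lambda$ be the $c$ smallest bins.
\begin{enumerate}[label=(\Alph*)]
\item If some bin of $\Lambda$ has more than $(\rho+\frac14)\mu$ members, end the step with $C'=C$, with $P'$ the union of the bins of $\Lambda$, and with $y'=(1-3\e)\mu c$.
\end{enumerate}
\item Otherwise take a maximal matching between $C$ and $\Lambda$ in $G_{c,\gamma}$. The members of each matched bin probe its candidate. Let $W$ be the set of candidates that receive at least $\mu/2$ votes from their bins in this round. Let $C'$ consist of $W$ and the unmatched candidates.
\begin{enumerate}[label=(\Alph*),start=2]
\item If $|W|>\gamma c$, let $P'$ be the members of the bins matched to $W$ who did not vote in this round, and let $y'=(1-3\e)\mu|W|$.
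\item If $|W|\le\gamma c$, let $P'=P$ and $y'=(1-\e)y$.
\end{enumerate}
\end{enumerate}
Steps of type (A) or (B) are \emph{learning} steps. Steps of type (C) are \emph{shrinking} steps.

\subsection{The Analysis}

We first show that every step makes progress, whatever the adversary does. If $C'$ is empty we read $z'$ as $\infty$.

\begin{claim}[Shrink or Learn]\label{clm:prog}
A learning step has $\rho'\le(\rho-\frac14)/(1-3\e)$ and $z'\ge z/8$. A shrinking step has $\rho'=\rho/(1-\e)$, $c'\le2\gamma c$ and $z'\ge z/(4\gamma)$.
\end{claim}
\begin{proof}
In case (A), each of the $c$ bins outside $\Lambda$ has more than $(\rho+\frac14)\mu$ members. Since $|P|=2c\rho\mu$, we get $|P'|\le(\rho-\frac14)\mu c$. Also $z'=(1-3\e)z/2$.

In case (B), each bin matched to $W$ has at most $(\rho+\frac14)\mu$ members, of whom at least $\mu/2$ voted. So $|P'|\le(\rho-\frac14)\mu|W|$. Fewer than $\gamma c$ candidates are unmatched, so $c'\le2|W|$ and $z'\ge(1-3\e)z/4$.

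In case (C), $c'\le|W|+\gamma c\le2\gamma c$, and the rest follows from $y'=(1-\e)y$.
\end{proof}

Initially $z\ge2^{110k}/(2k)\ge2^{108k}$ and $\rho=2k$. As long as $\rho\le3k$, a learning step lowers $\rho$ by at least $\frac14-18/k^2\ge\frac18$, and a shrinking step raises it by at most $6/k^2$. Over $18k$ steps the increases add up to at most $1$. No step divides $z$ by more than $8$. Thus throughout the procedure,
\begin{equation}\label{eq:inv}
\rho\le2k+1\qquad\text{and}\qquad z\ge2^{54k}.
\end{equation}
Since $n>2^{110k}$ and $\gamma\ge n^{-1/5}$, we also have
\begin{equation}\label{eq:theta}
\theta\le\e\gamma\qquad\text{and}\qquad 2k\theta\le\e.
\end{equation}

Call a state \emph{sound} if $C$ includes a good object and $P$ includes at least $y$ active players.

\begin{claim}[Soundness]\label{clm:sound}
If a step begins in a sound state whose list is not dense, then it ends in a sound state with probability at least $1-k^{-2}$.
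\end{claim}
\begin{proof}
Fix a good object $o\in C$ before the bins are formed. Call a bin \emph{deficient} if it gets fewer than $(1-\e)\mu$ active players. Each bin gets at least $y/(2c)=\mu$ active players in expectation. By~\eqref{eq:ch} it is deficient with probability at most $e^{-z/(4k^6)}$.

Consider the event that no neighbor of $o$ in $G_{c,\gamma}$ is deficient and at most $\e\gamma c$ bins are deficient in total. By a union bound and Markov's inequality, it fails with probability at most
\[ \Big(\frac6{\gamma^2}+\frac2{\e\gamma}\Big)e^{-z/(4k^6)}\le8k^3\,4^{\sqrt z}\,e^{-z/(4k^6)}\le k^{-2}, \]
where the last inequality uses~\eqref{eq:inv}. This event depends only on the honest players' coins. We show that it implies soundness for every choice of the adversary.

First, $o\in C'$. This is immediate in case (A), or if $o$ is unmatched. Otherwise its bin has at least $(1-\e)\mu\ge\mu/2$ active players. They all vote for $o$, so $o\in W$.

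It remains to count the active players in $P'$. In case (A), at least $(1-\e)c$ bins of $\Lambda$ are not deficient, and they hold at least $(1-\e)^2\mu c\ge y'$ active players.

In case (B), at most $\e\gamma c$ of the bins matched to $W$ are deficient. At most $\theta c\le\e\gamma c$ of them probed a good object, since $C$ is not dense. As $|W|>\gamma c$, at least $(1-2\e)|W|$ bins are of neither kind. Their active players do not vote, so $P'$ has at least $(1-2\e)(1-\e)\mu|W|\ge y'$ active players.

In case (C), the pool loses only those active players who probed a good object. A matched bin has at most $4k\mu$ members by~\eqref{eq:inv}. The loss is therefore at most $\theta c\cdot4k\mu=2k\theta y\le\e y$ by~\eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sift}]
The initial state is sound. By Claim~\ref{clm:sound} and a union bound, with probability at least $1-18/k$ either some step begins with a dense list or all states are sound. Assume the latter. It suffices to show that fewer than $18k$ steps are made, since then the loop ends with $c\le n^{0.9}$.

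A sound state has $\rho\ge1$. The ratio $\rho$ starts at $2k$, rises by at most $1$ in total, and falls by at least $1/8$ in each learning step. So there are at most $16k$ learning steps.

A shrinking step with $\gamma=n^{-1/5}$ leaves $c'\le2n^{4/5}\le n^{0.9}$ and ends the loop. Consider the other shrinking steps. Let $Z_0\ge2^{108k}$ be the initial value of $z$, and let $Z_i$ be its value just after the $i$-th of them. If $Z_i\ge2^{108k}$, then the next such step begins with $z\ge Z_i/8^{18k}\ge\sqrt{Z_i}$, and hence
\[ Z_{i+1}\ge\frac z4\cdot2^{\sqrt z}\ge2^{Z_i^{1/4}}\ge Z_i. \]
So $x_i:=Z_i^{1/8}$ satisfies $x_{i+1}\ge2^{x_i^2/8}\ge2^{x_i}$, which gives $x_i\ge\mathrm{tow}(i)$. A sound state has $z\le n$, so $x_i<n$ and $i<\log^* n$. Thus there are at most $\log^* n\le k$ shrinking steps, and at most $17k$ steps in all.
\end{proof}

\section{The Full Protocol}\label{sec:full}

We now build an epoch around \textsc{Sift}.

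\begin{lemma}\label{lem:epoch}
An epoch with parameter $k$ always lasts $O(k)$ rounds. If $k\ge1/\alpha$ and $k\ge1/(\alpha\beta n)$, then each player that is active at its start finds a good object during it with probability at least $3/4$.
\end{lemma}

\subsection{The Algorithm}

An epoch runs the following phases in order.

\begin{enumerate}[label=(\roman*)]
\item \textsc{Seed}. For $10k$ rounds, every active player probes a uniformly random object. Let $C$ be the list of objects that have ever received a vote, so $|C|\le n$.

\item \textsc{Thin}. While $c:=|C|>\max\{1,n/2^{110k}\}$, run the following \emph{stage}. Its \emph{level} is $j:=\lfloor\log(n/c)\rfloor$. For $r:=\lceil64(j+1)c/h\rceil$ rounds, every active player probes a uniformly random member of $C$. Keep the candidates that receive at least $rh/(2c)$ votes during the stage.

When the loop ends, if $n\le2^{110k}$, take $C$ as the \emph{shortlist} and go to (vi).

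\item \textsc{Sift}. Run the procedure of \S\ref{sec:sift} on $C$.

\item \textsc{Sample}. Split all players into $\lceil\sqrt n\rceil$ bins, and let $Q$ be the smallest. Spend one round on each list with which a step of \textsc{Sift} began. Number its objects $0,\dots,c-1$, and let $p$ be the least prime with $p\ge c$. Each member of $Q$ posts a uniformly random pair $(a,b)\in\mathbb Z_p^2$. This \emph{nominates} those objects whose numbers are among
\[ a+bi\bmod p,\qquad i=1,\dots,\lceil200n^{1/4}\rceil. \]
Let $F$ consist of all nominated objects, together with the final list of \textsc{Sift} if that list has size at most $n^{0.9}$.

\item \textsc{Rotate}. Start with an empty shortlist, and skip this phase if $F$ is empty. Fix an order on $F$. Split all players into $2|F|$ bins, and pair the objects of $F$ with the $|F|$ smallest bins. While pairs remain, do the following in one round.
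\begin{itemize}
\item The members of each paired bin probe its object. Delete the pairs in which the object gets fewer than $h/(4|F|)$ votes from its bin in this round.
\item If pairs $(o_1,B_1),\dots,(o_w,B_w)$ remain, listed in the order of $F$, move $o_1$ to the shortlist and replace the pairs by $(o_2,B_1),\dots,(o_w,B_{w-1})$.
\end{itemize}

\item \textsc{Finish}. Every active player probes the objects of the shortlist in turn. Then, for $10k$ rounds, it picks a uniformly random player and probes the object that player voted for, if any.
\end{enumerate}

\subsection{The Analysis}

The bounds on rounds and sizes below hold in every execution. For the probability bounds we assume $k\ge1/\alpha$ and $k\ge1/(\alpha\beta n)$.

Say that the run is \emph{saturated} once at least $h$ honest players have voted. In that case following a random vote is enough. Until then, the number of active players is more than $\alpha n-h\ge\alpha n/2\ge h$.

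\begin{claim}\label{clm:thin}
\textsc{Seed} and \textsc{Thin} take $O(k)$ rounds. With probability at least $0.99$, when they end the run is saturated or $C$ includes a good object.
\end{claim}
\begin{proof}
Call a stage \emph{slow} if it keeps more than $c/2$ candidates, and \emph{fast} otherwise. A slow stage of $r$ rounds uses more than $rh/4$ votes. Hence the slow stages take at most $4n/h=8k$ rounds in total. A fast stage ends the loop or raises the level, and all levels are below $110k$. Since $c/h\le2k/2^j$, the fast stages take at most
\[ \sum_{0\le j<110k}\big(1+128k(j+1)2^{-j}\big)=O(k) \]
rounds. Moreover, a slow stage at level $j$ uses more than $16c>n/2^j$ votes. So level $j$ has fewer than $2^j$ slow stages, and at most $2^j$ stages in all.

Unless the run saturates, the honest players make at least $5k\alpha n\ge5/\beta$ uniform probes during \textsc{Seed}. So the probability that the run does not saturate and none of these probes is good is at most $e^{-5}$.

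Now fix a good candidate at the start of a stage at level $j$. In each round before saturation, at least $\lceil h\rceil$ active players independently probe it with probability $1/c$, and each one that does votes for it. After saturation, complete these trials with independent dummy ones. We get $r\lceil h\rceil$ independent trials with total mean at least $rh/c\ge64(j+1)$. By~\eqref{eq:ch}, the probability that the candidate is dropped while the run is unsaturated is at most $e^{-8(j+1)}$. The total failure probability is at most $e^{-5}+\sum_{j\ge0}2^je^{-8(j+1)}<0.01$.
\end{proof}

The next two claims concern the case $n>2^{110k}$. The first deals with dense lists.

\begin{claim}\label{clm:sample}
\textsc{Sample} takes $O(k)$ rounds and gives $|F|\le2n^{0.9}$. If it starts unsaturated and one of the two outcomes in Lemma~\ref{lem:sift} holds, then $F$ includes a good object with probability at least $0.98$.
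\end{claim}
\begin{proof}
There are at most $18k$ lists and $|Q|\le\sqrt n$. So at most $18k\sqrt n\lceil200n^{1/4}\rceil\le n^{0.9}$ objects are nominated. In the second outcome of Lemma~\ref{lem:sift} there is nothing more to prove, so suppose some step began with a dense list, of size $c>n^{0.9}$.

The probability that some bin has no active player is at most $2\sqrt n\,e^{-\sqrt n/(4k)}\le0.01$. If every bin has one, fix an active member of $Q$ and consider its pair $(a,b)$ for the dense list. As $\lceil200n^{1/4}\rceil\le p$, the numbers $a+bi\bmod p$ are uniform and pairwise independent. Since $p\le2c$, each names a good object with probability at least $\theta/2$. The number $X$ of hits thus has $\E X\ge100$ and variance at most $\E X$. Chebyshev's inequality gives $\Pr[X=0]\le0.01$.
\end{proof}

The list $F$ may include many good objects, and a bin that probes one loses all its active players. The order on $F$ protects one good object from this effect.

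\begin{claim}\label{clm:rotate}
\textsc{Rotate} takes $O(k)$ rounds and gives a shortlist of size at most $8k$. If it starts unsaturated and $F$ includes a good object, then so does the shortlist with probability at least $0.99$.
\end{claim}
\begin{proof}
Let $f=|F|\ge1$. Each of the $f$ smallest bins has at most $n/f$ members. Each round it survives uses at least $h/(4f)=n/(8kf)$ of their votes. So a bin survives at most $8k$ rounds, and no pairs remain after $8k+1$ rounds. At most $8k$ objects are shortlisted.

Each bin gets at least $h/(2f)\ge n^{0.1}/(8k)$ active players in expectation. By~\eqref{eq:ch}, every bin gets at least $h/(4f)$ of them, except with probability $4n^{0.9}e^{-n^{0.1}/(64k)}\le0.01$. Assume that every bin does.

Let $o$ be the first good object in the order of $F$. Each bin probes a strictly increasing sequence of objects. So whenever a bin probes $o$, its earlier probes in this phase were all bad, and it has lost no active players. They all vote for $o$, and the pair is not deleted. Since eventually no pairs remain, $o$ is moved to the shortlist.
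\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
Every phase takes $O(k)$ rounds. Apply Claim~\ref{clm:thin} and, if $n>2^{110k}$, then Lemma~\ref{lem:sift} and Claims~\ref{clm:sample} and~\ref{clm:rotate} in turn. Except with probability $0.04+18/k$, when \textsc{Finish} starts the shortlist includes a good object or the run is saturated.

In the first case every active player succeeds. In the second, a random player has voted for a good object with probability at least $h/n=1/(2k)$. A given player then fails in all of the last $10k$ rounds with probability at most $e^{-5}$. The total failure probability is below $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Run epochs with $k=2^i\max\{k_0,\log^* n\}$ for $i=0,1,2,\dots$. Let
\[ k^*:=\max\{k_0,\ \log^* n,\ 1/\alpha,\ 1/(\alpha\beta n)\}. \]
The epochs with $k<k^*$ take $O(k^*)$ rounds in total, and the next epoch has $k\le2k^*$. By Lemma~\ref{lem:epoch}, a given honest player is still active after $j$ epochs with $k\ge k^*$ with probability at most $4^{-j}$. Its expected cost is $O(k^*)\big(1+\sum_{j\ge0}2^j4^{-j}\big)=O(k^*)$.
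\end{proof}

\section{The Lower Bound}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. Choose the good object $o^*$ uniformly at random.

The first bound is the usual counting argument. Let $\lceil\alpha n\rceil\le2\alpha n$ players be honest and let the others stay silent. Until $o^*$ is probed, the run agrees with the run in which all objects are bad. In $\lfloor m/(4\alpha n)\rfloor$ rounds that run probes at most $m/2$ objects. So with probability at least $1/2$, every honest player has cost greater than $m/(4\alpha n)$.

\subsection{The Adversary}

For the second bound, let $n$ be large and set
\[ T:=\log^* n-\big\lceil\sqrt{\log^* n}\,\big\rceil,\qquad\eta:=\frac\delta{2T}. \]
For every player $i$ and round $t\le T$, \emph{flag} the pair $(i,t)$ independently with probability $\eta$. All players run the protocol, except that player $i$ acts as if its probe in round $t$ returned ``good'' whenever $(i,t)$ is flagged. Call the outcome on which a player acts its \emph{answer}. The honest players are those with no flags.

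\begin{lemma}\label{lem:lb}
A fixed player probes $o^*$ within $T$ rounds with probability $o(1)$.
\end{lemma}

\subsection{The Analysis}

Fix all coins of the protocol, shared or private. The probes in a round are then determined by the earlier answers. Define
\[ x_0:=\lceil T^2\log(1/\eta)\rceil+3,\qquad s_t:=T^2x_{t-1},\qquad x_t:=2^{x_{t-1}^2}. \]
Since $\log(4x)\le3x$ for $x\ge1$, we have
\begin{equation}\label{eq:x}
x_t\ge4x_{t-1}\eta^{-s_t}.
\end{equation}
The numbers $u_t:=4x_t^2$ satisfy $u_t\le2^{u_{t-1}}$. Hence $\log^* u_T\le T+\log^* u_0\le\log^* n-2$ for large $n$, and so $x_T\le\log n$.

For the analysis only, we define sets $A_0\supseteq A_1\supseteq\cdots$ of objects that look equally likely to be good. Let $A_0$ be the set of all objects. An object is \emph{crowded} in round $t$ if more than $s_t$ players probe it in that round. For each uncrowded $o\in A_{t-1}$, probed by $d$ players, toss an auxiliary coin. It shows heads with probability $\eta^{s_t-d}$ if $o\ne o^*$, and always if $o=o^*$. Put $o$ in $A_t$ if the coin shows heads and all $d$ answers are ``good''.

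Each player probes at most one object per round, so different objects depend on different flags. Thus the uncrowded bad objects of $A_{t-1}$ enter $A_t$ independently, each with probability exactly $\eta^{s_t}$. The object $o^*$ drops out only if it is crowded. Let $H_t$ record all answers and auxiliary coins through round $t$. It determines $A_0,\dots,A_t$ and the probes of round $t+1$.

\begin{claim}\label{clm:unif}
Given $H_t$ and the event $o^*\in A_t$, the object $o^*$ is uniform on $A_t$.
\end{claim}
\begin{proof}
Fix a value $H$ of the history. Let $\pi(H)$ be its probability in the same experiment with no good object. Take $o\in A_t$. In each round $i\le t$, the answers and the coin for $o$ contribute a factor $\eta^{s_i}$ to $\pi(H)$. When $o^*=o$ they contribute $1$, and all other factors are unchanged. So
\[ \Pr[H_t=H\mid o^*=o]=\pi(H)\prod_{i\le t}\eta^{-s_i}, \]
which is the same for every $o\in A_t$.
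\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lb}]
Initially $o^*\in A_0$ and $|A_0|\ge n/x_0$. Condition on a history $H_{t-1}$ with $|A_{t-1}|\ge n/x_{t-1}$, and on $o^*\in A_{t-1}$.

At most $n/s_t\le|A_{t-1}|/T^2$ objects are crowded in round $t$. By Claim~\ref{clm:unif}, $o^*$ is crowded with probability at most $1/T^2$, and the fixed player probes it with probability at most $x_T/n$.

At least half of the objects of $A_{t-1}$ are bad and uncrowded. By~\eqref{eq:x}, the expected number of them in $A_t$ is at least $2n/x_t$. By~\eqref{eq:ch}, $|A_t|<n/x_t$ with probability at most $e^{-n/(4x_T)}$.

Summing over the rounds, the probability that any of these three events ever occurs is at most
\[ T\big(T^{-2}+x_T/n+e^{-n/(4x_T)}\big)=o(1).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Each player has a flag with probability at most $\delta/2$, independently of the others. So with probability at least $1/2-o(1)$, the fixed player is honest and at most $\delta n$ players are dishonest. By Lemma~\ref{lem:lb} and averaging, there is a choice of $o^*$ and of flags with both properties for which the player succeeds within $T$ rounds with probability $o(1)$ over the protocol's coins. This choice is a valid adversary, and the player's expected cost against it is at least $(1-o(1))T=(1-o(1))\log^* n$.
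\end{proof}

\section{Conclusion}

We showed that finding one good object among $m\ge n$ has individual cost $\Theta(\frac m{\alpha n}+\log^* n)$ when a constant fraction of the players may be dishonest. Up to a constant factor, not knowing whom to trust costs only an additive $\log^* n$ rounds.

Theorem~\ref{thm:ub} holds for all $\alpha$ and $\beta$, but we do not claim it is tight when good objects are plentiful or when $\alpha$ tends to $1$. What is the exact cost in those ranges? Our constants are also very large. Is there a practical protocol with the same guarantee?

\appendix
\section{Corruptions During the Run}\label{sec:adaptive}

Suppose the adversary may corrupt up to $\delta n$ players during the run, each after seeing which object that player is about to probe. Then the $\log^* n$ bound fails.

\begin{observation}
Fix $\delta\in(0,1)$, and let one of $m\ge n$ objects be good. For every protocol and player there is such an adversary for which, with probability $1-o(1)$, the player is never corrupted and does not probe the good object in the first $T:=\lfloor\log n/(3\log\log n)\rfloor$ rounds.
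\end{observation}
\begin{proof}
Choose $o^*$ uniformly and let $q:=\delta/T^2$. Let $A_0$ be the set of all objects. For $t\le T$, let $A_t$ keep $o^*$, and keep each other member of $A_{t-1}$ independently with probability $q$. A player who probes a bad member of $A_t$ in round $t$ is corrupted, and continues the protocol as if the probe had returned ``good''.

Each player is corrupted with probability at most $qT=\delta/T$. By Markov's inequality the budget $\delta n$ is exceeded with probability at most $1/T$, in which case the adversary gives up.

Now ignore the budget and fix the protocol's coins. The probes of round $t+1$ are determined by $A_0,\dots,A_t$, and given these sets $o^*$ is uniform on $A_t$. Since $|A_t|-1$ is binomial with parameters $m-1$ and $q^t$, we have $\E[1/|A_t|]\le1/(mq^t)$. So the player probes $o^*$ within $T$ rounds with probability at most $T/(nq^T)\le n^{-1/3+o(1)}$.
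\end{proof}

\end{document}
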